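# A short proof of the diameter theorem for the non-commuting, non-generating graph of a nilpotent group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Freedman and Roney-Dougal proved that if the non-commuting, non-generating graph of a nilpotent group has an edge, then its non-isolated vertices form a connected graph of diameter 2 or 3, and that the diameter is 2 if some vertex is isolated. We give a self-contained one-page proof, which covers all groups, finite or infinite, whose maximal subgroups are normal. The idea is to sort the vertices according to whether they belong to a generating pair. The same idea gives short proofs of their two classification theorems for finite nilpotent groups.

## 1. Introduction

The *non-commuting, non-generating graph* $\Xi(G)$ of a group $G$ has vertex set $G\setminus Z(G)$. Two vertices are adjacent, written $x\sim y$, if $xy\ne yx$ and $\langle x,y\rangle\ne G$. We write $\Xi^+(G)$ for the subgraph induced by the non-isolated vertices, and $d$ for distance.

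**Theorem 1.** *Let $G$ be a group in which every non-abelian maximal subgroup is normal. If $\Xi(G)$ has an edge, then $\Xi^+(G)$ is connected with diameter $2$ or $3$. If the diameter is $3$, then $\Xi(G)=\Xi^+(G)$.*

Nilpotent groups satisfy the hypothesis, because each of their proper subgroups is properly contained in its normaliser.

### Previous work

The theorem is due to Cameron, Freedman and Roney-Dougal [2, Theorems 1.1 and 3.4], who also showed that both diameters occur. They assume that every maximal subgroup is normal. Our slightly weaker hypothesis just records what the proof uses, and their argument can be adapted to it as well.

Their proof rests on eight auxiliary results. One is the theorem of Abdollahi, Akbari and Maimani that the non-commuting graph of a non-abelian group has diameter 2 [1, Proposition 2.1]. The central one is [2, Lemma 3.3], which places two vertices in maximal subgroups $L$ and $M$. It treats four cases, according to the positions of the vertices relative to $L$, $M$, $Z(L)$ and $Z(M)$, and obtains a criterion for distance 3. The last assertion of the theorem then follows from that criterion, a characterisation of isolated vertices, and two propositions about abelian maximal subgroups [2, Propositions 2.6, 3.1 and 3.2].

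Freedman [3] later treated all groups for which $G/Z(G)$ is not simple. That paper quotes the theorem from [2] and extends the central lemma, using the same four cases [3, Lemma 2.11]. I know of no simpler proof in the literature.

### What is new

The contribution of this note is the proof. We divide the non-isolated vertices into those that belong to a generating pair and those that do not. The bound 3 then follows from two facts:

* any two vertices of the same kind have a common neighbour;
* a vertex of the second kind is adjacent to a member of every generating pair.

An isolated vertex is used directly to produce a common neighbour for two vertices of different kinds. We therefore need no criterion for distance 3, no characterisation of isolated vertices, and no results about abelian maximal subgroups. Groups that are not 2-generated need no separate treatment.

Several elementary ingredients are shared with earlier work. Fact (A) below and the argument excluding diameter 1 appear in [1, 2]. Fact (B) is observed for elements of $Z(M)$ in case (c) of [2, Lemma 3.3], and case (b) of that lemma also finds a common neighbour in $L\cap M$. No result of [1, 2, 3] is assumed.

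Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement that recovers the other two main theorems of [2].

## 2. Proof of Theorem 1

Call $g\in G$ *primitive* if $G=\langle g,h\rangle$ for some $h\in G$. A non-primitive element is adjacent to every element with which it does not commute. In particular, every isolated vertex is primitive. We use two facts.

**(A)** *If neither $x$ nor $y$ centralises a subgroup $H$, then some element of $H$ commutes with neither of them.*

Indeed, a group is never the union of two proper subgroups, so $H\ne C_H(x)\cup C_H(y)$.

**(B)** *A primitive element cannot centralise a non-abelian maximal subgroup $M$.*

Indeed, $M$ is normal in $G$, and hence so is $C_G(M)$. If $C_G(M)$ contained a primitive element, then $G/C_G(M)$ would be cyclic. So would $M/Z(M)$, which embeds in it, and then $M$ would be abelian.

Now let $x$ and $y$ be non-isolated vertices.

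**Step 1.** *If neither $x$ nor $y$ is primitive, then they have a common neighbour.*

Apply (A) with $H=G$.

**Step 2.** *If both $x$ and $y$ are primitive, then they have a common neighbour.*

Here $G$ is finitely generated, so every proper subgroup lies in a maximal subgroup. In particular, every edge lies in a non-abelian maximal subgroup. Choose non-abelian maximal subgroups $L\ni x$ and $M\ni y$, with $L=M$ if possible, and put $H=L\cap M$.

We have $L=\langle x\rangle H$. This is trivial if $L=M$. Otherwise $x\notin M$ by our choice, so $G=\langle x\rangle M$, and intersecting with $L$ gives the claim.

By (B), $x$ does not centralise $L$, so it does not centralise $H$. By symmetry, neither does $y$. The element of $L\cap M$ given by (A) is a common neighbour.

**Step 3.** *If $y$ is primitive and $x$ is not, then $d(x,y)\le3$.*

Write $G=\langle y,t\rangle$. As $x$ is not central, it fails to commute with some $s\in\{y,t\}$, and so $x\sim s$. Thus $s$ is primitive and non-isolated, and $d(s,y)\le 2$ by Step 2.

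**Step 4.** *If $y$ is primitive, $x$ is not, and $\Xi(G)$ has an isolated vertex $g$, then $x$ and $y$ have a common neighbour.*

As in Step 2, take a non-abelian maximal subgroup $M\ni y$. By (B), neither $y$ nor $g$ centralises $M$. Since $g$ is isolated, it must lie outside $M$, so $G=\langle M,g\rangle$. Also $x$ commutes with $g$, as otherwise $x\sim g$. Hence the non-central element $x$ does not centralise $M$. Now (A), with $H=M$, gives a common neighbour.

These steps show that $\Xi^+(G)$ is connected with diameter at most 3, and with diameter at most 2 if $\Xi(G)\ne\Xi^+(G)$.

For the lower bound, take an edge $a\sim b$. Then also $a\sim ab$. Since $a$ and $b$ do not commute, some $z\in\{a,b,ab\}$ has $z^2\ne1$. The vertices $z$ and $z^{-1}$ are distinct, non-isolated and non-adjacent, so the diameter is at least 2. $\qquad\blacksquare$

## 3. Exact distances and finite nilpotent groups

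For a maximal subgroup $M$ of $G$, let $M^\circ$ be the set of elements of $M$ that lie in no other maximal subgroup. The next result is a compact form of the criteria in [2, Propositions 2.6 and 3.2, Lemma 3.3]. In [2] those criteria are needed to prove the diameter theorem. Here they follow from its proof.

**Proposition 2.** *Let $G$ be a finitely generated non-abelian group in which every non-abelian maximal subgroup is normal.*

1. *The isolated vertices of $\Xi(G)$ are exactly the elements of the sets $M^\circ$ with $M$ an abelian maximal subgroup.*
2. *The pairs of vertices at distance $3$ are exactly the pairs $\{x,y\}$ with $x\in Z(M)\setminus Z(G)$ and $y\in M^\circ$, for some non-abelian maximal subgroup $M$.*

*Proof.* If $y\in M^\circ$, then $\langle y,h\rangle=G$ for every $h\notin M$. So $y$ is primitive and non-central, and its neighbours are the elements of $M\setminus C_G(y)$.

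(1) It follows that $y\in M^\circ$ is isolated when $M$ is abelian. Conversely, let $g$ be isolated. As $G$ is not cyclic, $g$ lies in a maximal subgroup. Any such subgroup $M$ is centralised by $g$, and so equals $C_G(g)$. Hence $g\in M^\circ$, and $M$ is abelian by (B).

(2) Let $x$, $y$ and $M$ be as stated. By (B), $x$ is not primitive and $y$ does not centralise $M$. Thus $x$ and $y$ are distinct and non-isolated. Since $x$ commutes with $y$ and with every neighbour of $y$, we have $d(x,y)\ge3$. Equality holds by Theorem 1.

Conversely, suppose that $d(x,y)=3$. By Steps 1 and 2 we may assume that $y$ is primitive and $x$ is not. Then $x$ commutes with $y$. Let $M$ be any maximal subgroup containing $y$. We claim that $x$ centralises $M$. If $M$ is abelian, this holds because $x\in C_G(y)=M$. If $M$ is non-abelian, it holds because otherwise (B) and (A) would give a common neighbour.

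So $M=C_G(x)$ is the only maximal subgroup containing $y$. Thus $y\in M^\circ$ and $x\in Z(M)\setminus Z(G)$, and $M$ is non-abelian by (1). $\qquad\blacksquare$

Let $\Phi(G)$ denote the Frattini subgroup of $G$.

**Corollary 3** ([2, Theorem 1.2]). *Let $G$ be a finite $p$-group.*

1. *If $G$ is abelian or minimal non-abelian, then $\Xi(G)$ has no edges.*
2. *If $G$ is non-abelian and not $2$-generated, then $\Xi(G)$ is connected with diameter $2$.*
3. *Otherwise, every maximal subgroup contains $Z(G)$, at most one maximal subgroup is abelian, and the following hold.*
   * *(a) If $M$ is an abelian maximal subgroup, then the isolated vertices are the elements of $M\setminus\Phi(G)$, and $\Xi^+(G)$ is connected with diameter $2$.*
   * *(b) If $Z(M)=Z(G)$ for every maximal subgroup $M$, then $\Xi(G)$ is connected with diameter $2$.*
   * *(c) If all maximal subgroups are non-abelian and one of them has centre larger than $Z(G)$, then $\Xi(G)$ is connected with diameter $3$.*

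*Proof.* Part (1) is clear, and in the other cases $\Xi(G)$ has an edge. In (2) no element is primitive, so no vertex is isolated and Step 1 applies to every pair.

In (3), Burnside's Basis Theorem gives $|G:\Phi(G)|=p^2$. So distinct maximal subgroups meet in $\Phi(G)$, and
$$M^\circ=M\setminus\Phi(G)\ne\varnothing$$
for every maximal subgroup $M$. These sets cover $G\setminus\Phi(G)$ and consist of non-central elements, so $Z(G)\le\Phi(G)$. In particular, no maximal subgroup is abelian in case (b).

If two maximal subgroups were abelian, their intersection $\Phi(G)$ would be central. Every maximal subgroup, being cyclic modulo $\Phi(G)$, would then be abelian, and we would be in case (1).

Statements (a), (b) and (c) now follow from Theorem 1 and Proposition 2. $\qquad\blacksquare$

**Corollary 4** ([2, Theorem 1.3]). *Let $G$ be a finite nilpotent group whose order is divisible by at least two primes.*

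1. *If $G$ is abelian, then $\Xi(G)$ has no vertices.*
2. *If $G$ is non-abelian and has at least two non-cyclic Sylow subgroups, then $\Xi(G)$ is connected with diameter $2$.*
3. *Otherwise $G=P\times H$, with $P$ a non-abelian Sylow subgroup and $H$ cyclic. An element $(g,h)$ is an isolated vertex of $\Xi(G)$ if and only if $g$ is an isolated vertex of $\Xi(P)$ and $h$ generates $H$. Moreover:*
   * *(a) if $\Xi(P)$ has no isolated vertex, then $\Xi(G)$ and $\Xi(P)$ are connected with the same diameter, which is $2$ or $3$;*
   * *(b) if $\Xi(P)$ has an isolated vertex, then $\Xi^+(G)$ is connected with diameter $2$.*

*Proof.* Part (1) is clear. In the other cases $G$ has a proper non-abelian Sylow subgroup, so $\Xi(G)$ has an edge. The group $G$ is the direct product of its Sylow subgroups, and its maximal subgroups are obtained by replacing one factor by a maximal subgroup of that factor.

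In (2), each element therefore lies in maximal subgroups of two different prime indices. So every set $M^\circ$ is empty, and Theorem 1 and Proposition 2 give the result.

In (3), every element of $G$ lies in $M\times H$ for some maximal subgroup $M$ of $P$, since $P$ is not cyclic. Hence, for $K$ maximal in $H$ and $M$ maximal in $P$,
$$(P\times K)^\circ=\varnothing,\qquad (M\times H)^\circ=M^\circ\times\{h\in H:\langle h\rangle=H\}.$$
Also, $M\times H$ is abelian if and only if $M$ is, and
$$Z(M\times H)\setminus Z(G)=\bigl(Z(M)\setminus Z(P)\bigr)\times H.$$
Proposition 2 now gives the stated description of the isolated vertices. It also shows that $\Xi(G)$ has two vertices at distance 3 if and only if $\Xi(P)$ does. Statements (a) and (b) follow from Theorem 1. $\qquad\blacksquare$
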